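# The Dembo–Montanari formula by cutting edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Dembo–Montanari formula for the free energy of the ferromagnetic Ising model on locally tree-like graphs. We cut the edges one at a time, replacing each by its two belief propagation messages. When all edges are cut, the logarithm of the partition function is exactly the Bethe free energy. Cutting an edge whose radius-$t$ neighbourhood is a tree changes this logarithm by at most $4(1-\tanh B)^t$, where $B>0$ is the field, whatever the degrees and the temperature. The only correlation inequality used is that of Griffiths, whose short proof is included.

## 1. Introduction

### The theorem

For a finite simple graph $G=(V,E)$, $\beta\ge0$ and $B\in\mathbb R$, let
$$Z_G(\beta,B)=\sum_{x\in\{\pm1\}^V}\exp\Big(\beta\sum_{ij\in E}x_ix_j+B\sum_{i\in V}x_i\Big),\qquad \theta=\tanh\beta .$$
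Write $\partial i$ for the set of neighbours of $i$, $d_i$ for its degree, and $\mathcal B_i(t)$ for the rooted subgraph induced by the vertices within distance $t$ of $i$.

Let $G_n$ be a graph on $n$ vertices and $I_n$ a uniformly random vertex of it. The sequence *converges locally* to a random locally finite rooted tree $(T,o)$ if
$$\mathbb P(\mathcal B_{I_n}(t)\cong\tau)\to\mathbb P(\mathcal B_o(t)\cong\tau)$$
for every $t$ and every finite rooted tree $\tau$. It is *uniformly sparse* if the degrees $d_{I_n}$ are uniformly integrable.

Let $P$ be a law on $\{0,1,2,\dots\}$ with mean $\bar P\in(0,\infty)$, and put $\rho_k=kP_k/\bar P$. Let $L\sim P$ and $K\sim\rho$. In the Galton–Watson tree $\mathsf T(P,\rho)$, the root has $L$ children, and every other vertex independently has a number of children distributed as $K-1$.

**Theorem 1** (Dembo–Montanari [7, Lemma 2.3 and Theorem 2.4]). *Let $\beta\ge0$.*

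*(a) For $B>0$, the equation*
$$h\overset{d}{=}B+\sum_{k=1}^{K-1}\operatorname{atanh}(\theta\tanh h_k),\tag{1}$$
*where the $h_k$ are i.i.d. copies of $h$ independent of $K$, has a unique solution $h^*$ in law on $[0,\infty)$. The iterates of (1) started from $0$ increase stochastically to $h^*$.*

*(b) Let $(G_n)$ be uniformly sparse and converge locally to $\mathsf T(P,\rho)$. Then $\phi(\beta,B)=\lim_n\frac1n\log Z_{G_n}(\beta,B)$ exists for every $B\in\mathbb R$. For $B>0$,*
$$\begin{aligned}\phi(\beta,B)={}&\frac{\bar P}2\log\cosh\beta-\frac{\bar P}2\,\mathbb E\log(1+\theta X_1X_2)\\&+\mathbb E\log\Big\{e^B\prod_{k=1}^L(1+\theta X_k)+e^{-B}\prod_{k=1}^L(1-\theta X_k)\Big\},\end{aligned}\tag{2}$$
*where the $X_k$ are i.i.d. copies of $\tanh h^*$ independent of $L$. Moreover $\phi(\beta,-B)=\phi(\beta,B)$ and $\phi(\beta,0)=\lim_{B\to0}\phi(\beta,B)$.*

In [7], $P$ is also assumed to have a finite second moment. We do not need this.

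### Previous proofs

Dembo and Montanari [7] show that the $\beta$-derivative of $\frac1n\log Z_{G_n}$ converges to that of (2), and then integrate. Besides a comparison with free and plus boundary conditions, their proof has four parts:

1. A bound $C/t$ on the influence of a plus boundary at depth $t$ of a tree, from the GHS inequality (Lemma 4.3).
2. An upgrade to exponential decay, through a Simon-type inequality (Lemma 4.4 and Corollary 4.5).
3. Lipschitz dependence of the fixed point on $\beta$ (Lemma 4.6).
4. Stationarity of (2) with respect to the law of $h^*$, with a quadratic error bound (Lemma 6.1 and Corollary 6.3).

Dommers, Giardinà and van der Hofstad [9] simplified part 1, avoided part 2, and needed only a $(1+\varepsilon)$-th moment. Dembo, Montanari and Sun [8, Theorem 1.9] treated every limiting tree, assuming only uniform sparsity. They combine the $C/t$ bound of [9] with a general interpolation theorem, for which they check that the fixed point is continuous and of bounded variation in the parameters. These are the simplest proofs of the full theorem that I know. Both retain part 1 and versions of parts 3 and 4.

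Other routes cover special graphs. Bencs, Borbényi and Csikvári [4] treat regular graphs using Lee–Yang theory. For Erdős–Rényi graphs one can use the Aizenman–Sims–Starr scheme once the local marginals are known; see [6, Section 2.1].

### What is new

The contribution is the proof. Part 1 is replaced by a short induction (Lemma 3) that gives exponential decay directly. Parts 2, 3 and 4 are not needed: we work at one fixed pair $(\beta,B)$ and never differentiate.

The proof also gives an inequality for every finite graph. For an edge $e$, let $r(e)\in\{0,1,\dots,\infty\}$ be the supremum of those $t$ for which the vertices within distance $t$ of an endpoint of $e$ induce a tree. Let $\Phi_G$ be the Bethe free energy, defined in (8) below.

**Theorem 2.** *For every finite simple graph $G$, every $\beta\ge0$ and every $B>0$,*
$$|\log Z_G-\Phi_G|\le4\sum_{e\in E}(1-\tanh B)^{r(e)}.$$

To my knowledge this bound, which is uniform in the degrees and the temperature, is new. Sections 2–4 prove Theorems 1 and 2. Section 5 deduces the extension in [8] and the two algorithmic theorems of [7].

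Several ingredients have earlier sources. The comparison with free and plus boundary conditions is from [7]. Lemma 3 uses the classical scaling argument for monotone concave maps, which goes back to Krasnosel'skii [13]. Monotonicity and concavity of the Ising recursion are also exploited in [1, 12]. Identity (10) is the one-edge identity behind the loop calculus of Chertkov and Chernyak [5], although we never expand into loops. Telescoping combined with correlation decay is a standard device, used for other models in [2, 3].

## 2. The tree recursion contracts

Until the last paragraph of Section 4, fix $\beta\ge0$ and $B>0$, and put
$$b=\tanh B,\qquad q=1-b\in(0,1).$$
For $y,z\in[0,1]$ define
$$y\oplus z=\frac{y+z}{1+yz}=y+(1-y^2)\frac{z}{1+yz}\in[0,1].$$
This is the addition law of $\tanh$. It is commutative, associative, continuous and nondecreasing in each argument. An empty $\oplus$-sum is $0$. For $s\in[0,1]$, the two displayed expressions give, respectively,
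$$(sy)\oplus(sz)\ge s\,(y\oplus z),\qquad y\oplus(sz)\ge s\,(y\oplus z)+(1-s)\,y.\tag{3}$$

On a rooted tree with given numbers $c_v\in[b,1]$, consider the recursion
$$y_v=c_v\oplus\bigoplus_{w\text{ child of }v}\theta y_w.\tag{4}$$

**Lemma 3.** *Let $y,y'$ be $[0,1]$-valued functions on a finite tree with root $o$. If both satisfy (4), with the same $c_v$, at every vertex of depth less than $t$, then $|y_o-y'_o|\le q^t$.*

*Proof.* By symmetry it suffices to show that $y_o\ge(1-q^t)y'_o$. This is trivial for $t=0$. For $t\ge1$ put $s=1-q^{t-1}$. By induction, $y_w\ge sy'_w$ for each child $w$ of $o$. The two inequalities in (3), followed by $c_o\ge b\ge by'_o$, give
$$y_o\ \ge\ c_o\oplus\Big(s\bigoplus_w\theta y'_w\Big)\ \ge\ sy'_o+(1-s)c_o\ \ge\ \big(s+(1-s)b\big)y'_o=(1-q^t)y'_o.\qquad\square$$

**Proof of Theorem 1(a).** In terms of $X=\tanh h$, equation (1) reads
$$X\overset d=b\oplus\bigoplus_{k=1}^{K-1}\theta X_k.\tag{5}$$
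Take a Galton–Watson tree with offspring law that of $K-1$. Put the value $0$ at depth $t$ and apply (4), with $c_v=b$, at smaller depths. The root value has the law of the $t$-th iterate of (5). It increases with $t$, and its limit $X$ solves (5) by continuity. Since $b,\theta<1$, this also shows that $X<1$.

Now put i.i.d. samples of any other $[0,1]$-valued solution at depth $t$. The root value has the law of that solution, and by Lemma 3 it is within $q^t$ of the previous root value. Letting $t\to\infty$ shows that the two laws agree. $\square$

**Messages.** On any locally finite graph, iterate the belief propagation equations
$$m_{i\to j}=b\oplus\bigoplus_{k\in\partial i\setminus\{j\}}\theta m_{k\to i}\qquad(j\in\partial i)\tag{6}$$
starting from $0$. Again the iterates increase to a solution, which we denote by $m$. Define
$$\varphi_i=\log\Big\{\sum_{x=\pm1}e^{Bx}\prod_{j\in\partial i}(1+\theta m_{j\to i}x)\Big\}+\frac12\sum_{j\in\partial i}\log\frac{\cosh\beta}{1+\theta m_{i\to j}m_{j\to i}}.\tag{7}$$
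The *Bethe free energy* of a finite graph is
$$\Phi_G=\sum_{i\in V}\varphi_i.\tag{8}$$

## 3. Cutting the edges

Write $x_S=\prod_{v\in S}x_v$. Consider weights on $\{\pm1\}^V$ that are products of factors $1+cx_S$ with $c\in[0,1]$, and let $\langle\cdot\rangle$ denote the normalized average. We use two standard facts.

**(G) Griffiths' inequalities** [11]. *For every $U\subseteq V$ we have $\langle x_U\rangle\ge0$, and inserting one more such factor cannot decrease $\langle x_U\rangle$.*

The appendix recalls the proof.

**(T) Trees.** *On a finite rooted tree with weight $\prod_{vw}(1+\theta x_vx_w)\prod_v(1+c_vx_v)$, we have $\langle x_o\rangle=y_o$, where $y$ solves (4) at every vertex.*

To see this, sum out the leaves one at a time, using
$$\sum_{x'=\pm1}(1+\theta xx')(1+yx')=2(1+\theta yx),\qquad(1+yx)(1+zx)=(1+yz)\big(1+(y\oplus z)x\big).\tag{9}$$

**Proof of Theorem 2.** The edge $ij$ contributes the factor $e^{\beta x_ix_j}=\cosh\beta\,(1+\theta x_ix_j)$ to $Z_G$. To *cut* the edge is to replace this factor by
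$$\cosh\beta\;\frac{(1+\theta m_{j\to i}x_i)(1+\theta m_{i\to j}x_j)}{1+\theta m_{i\to j}m_{j\to i}}.$$
Here $m$ always denotes the messages of the original graph $G$.

Let $W(A)$ be the partition function when the edges outside $A\subseteq E$ are cut. Then $W(E)=Z_G$. When all edges are cut the sum factorizes over the vertices, so $W(\emptyset)=e^{\Phi_G}$. By telescoping, it suffices to prove that
$$|\log W(A\cup\{e\})-\log W(A)|\le4q^t$$
for every edge $e=ij\notin A$ and every integer $0\le t\le r(e)$.

*Step 1: the cost of one cut.* Let $\langle\cdot\rangle$ be the average with respect to all factors of $W(A)$ except that of $e$. By (9) and $e^{Bx}\propto1+bx$, this weight is proportional to
$$\prod_{vw\in A}(1+\theta x_vx_w)\prod_{v\in V}(1+c_vx_v),\qquad c_v=b\oplus\bigoplus_{w:\ vw\in E\setminus(A\cup\{e\})}\theta m_{w\to v}\ \in[b,1].$$
Put $a=m_{i\to j}$ and $a'=m_{j\to i}$. Then $W(A\cup\{e\})/W(A)=N/D$, where
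$$N=(1+\theta aa')\langle1+\theta x_ix_j\rangle,\qquad D=\big\langle(1+\theta a'x_i)(1+\theta ax_j)\big\rangle.$$
By (G), $N\ge1$ and $D\ge1$, so $|\log N-\log D|\le|N-D|$. On expanding $N-D$, the terms in $\theta^2$ cancel:
$$\begin{aligned}N-D&=\theta\,\big\langle(x_i-a)(x_j-a')\big\rangle\\&=\theta\Big[\big(\langle x_ix_j\rangle-aa'\big)-a'\big(\langle x_i\rangle-a\big)-a\big(\langle x_j\rangle-a'\big)\Big].\end{aligned}\tag{10}$$
It therefore remains to show that
$$|\langle x_i\rangle-a|\le q^t,\qquad|\langle x_j\rangle-a'|\le q^t,\qquad|\langle x_ix_j\rangle-aa'|\le2q^t.\tag{11}$$

*Step 2: cutting preserves the message equations.* Let $T_i$ and $T_j$ be the balls of radius $t$ around $i$ and $j$ in the graph $(V,A)$. Since $t\le r(e)$ and $e\notin A$, they are disjoint trees, rooted at $i$ and $j$. All other edges of $A$ meet them only at depth $t$.

For $v\in T_i$ let $p(v)$ be its parent, with $p(i)=j$, and put $y_v=m_{v\to p(v)}$. Suppose $v$ has depth less than $t$. Each neighbour $w\ne p(v)$ of $v$ in $G$ is then of exactly one of two kinds: it is a child of $v$ in $T_i$, or the edge $vw$ is cut and $\theta m_{w\to v}$ appears in $c_v$. So (6) says exactly that $y$ satisfies (4) at $v$. The root value of $y$ is $a$. The same holds on $T_j$, with root value $a'$.

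*Step 3: comparison.* Define $\langle\cdot\rangle^0$ by deleting all edge factors outside $T_i\cup T_j$. Define $\langle\cdot\rangle^+$ by instead inserting the factor $1+x_v$, which forces $x_v=1$, at each vertex of depth $t$ in $T_i$ or $T_j$. By (G),
$$\langle x_U\rangle^0\le\langle x_U\rangle\le\langle x_U\rangle^+\qquad\text{for }U=\{i\},\ \{j\},\ \{i,j\}.\tag{12}$$

Under either modified measure, the spins on $T_i$ and on $T_j$ form two independent tree models, with $c_v$ unchanged at depths less than $t$. By (T), Step 2 and Lemma 3, the means of $x_i$ and $x_j$ are within $q^t$ of $a$ and $a'$. By independence, the mean of $x_ix_j$ is within $2q^t$ of $aa'$. So (11) holds for both $\langle\cdot\rangle^0$ and $\langle\cdot\rangle^+$, and by (12) it holds for $\langle\cdot\rangle$. $\square$

## 4. Proof of Theorem 1(b)

**The limit.** Let $\varphi_o$ be the quantity (7) at the root of the limiting tree. We show that
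$$\frac1n\log Z_{G_n}\longrightarrow\mathbb E\varphi_o.\tag{13}$$
Put $\varepsilon_i=2\sum_{j\in\partial i}q^{r(ij)}\le2d_i$. Theorem 2 says that
$$\Big|\frac1n\log Z_{G_n}-\mathbb E\varphi_{I_n}\Big|\le\mathbb E\varepsilon_{I_n}.$$
By (6) and (7), $\varphi_i$ is a function $f_{d_i}$ of the incoming messages $(m_{j\to i})_{j\in\partial i}$ alone. Each $f_d$ is symmetric and continuous on $[0,1]^d$, and $|f_d|\le C(1+d)$ with $C=C(\beta,B)$. Let $\omega_\ell$ be a common modulus of continuity of $f_0,\dots,f_\ell$ in the maximum norm.

Fix $t$ and $\ell$. There are countably many finite rooted trees, so local convergence is convergence in total variation of the law of each ball. We can thus couple $I_n$ with the limiting tree so that $\mathcal B_{I_n}(t+1)\cong\mathcal B_o(t+1)$ with probability tending to $1$. Let $\mathcal E_n$ be the event that this holds and $d_o\le\ell$.

On $\mathcal E_n$, every edge $e$ at $I_n$ has $r(e)\ge t$. Also, Lemma 3, applied to the branch at each neighbour of the root, shows that corresponding messages into $I_n$ and $o$ differ by at most $q^t$. Hence
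$$\Big|\frac1n\log Z_{G_n}-\mathbb E\varphi_o\Big|\le\omega_\ell(q^t)+2\ell q^t+(C+2)\,\mathbb E\big[(2+d_{I_n}+d_o)\mathbf 1_{\mathcal E_n^c}\big].$$
Let $n\to\infty$, then $t\to\infty$, then $\ell\to\infty$. The first two terms vanish as $t\to\infty$. The last vanishes by uniform integrability, because $\mathbb P(\mathcal E_n^c)\to\mathbb P(d_o>\ell)$. This proves (13).

**Its value.** On $\mathsf T(P,\rho)$, given $d_o=L$, the messages into $o$ are i.i.d. copies $X_1,\dots,X_L$ of the variable $X=\tanh h^*$ constructed in Section 2. So the first term of (7) gives the last term of (2), and the factors $\cosh\beta$ give $\frac{\bar P}2\log\cosh\beta$. Finally, by symmetry, $kP_k=\bar P\rho_k$ and (5),
$$\begin{aligned}\mathbb E\sum_{j\in\partial o}\log(1+\theta m_{j\to o}m_{o\to j})&=\sum_{k\ge1}kP_k\,\mathbb E\log\Big(1+\theta X_1\Big(b\oplus\bigoplus_{l=2}^k\theta X_l\Big)\Big)\\&=\bar P\,\mathbb E\log(1+\theta X_1X_2).\end{aligned}$$
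Thus $\mathbb E\varphi_o$ is the right side of (2).

**Fields $B\le0$.** The function $B\mapsto\frac1n\log Z_{G_n}(\beta,B)$ is even, by flipping all spins. It is $1$-Lipschitz, since $|\sum_ix_i|\le n$. Convergence for $B>0$ therefore implies convergence for all $B$, to an even $1$-Lipschitz function. This completes the proof of Theorem 1. $\square$

## 5. Further consequences

Nothing in this section is needed for Theorem 1. We again take $B>0$.

**General limiting trees.** The proof of (13) used nothing about the limiting tree except $\mathbb Ed_o<\infty$, which follows from uniform sparsity by Fatou's lemma. So (13) holds for every uniformly sparse sequence that converges locally to a random tree. For random $G_n$, the same proof applies to $\frac1n\mathbb E\log Z_{G_n}$. This recovers the formula of [8, Theorem 1.9].

**Convergence of belief propagation.** Let $m^{(t)}$ be the $t$-th iterate of (6) from any initial messages in $[0,1]$. These are the positive initial conditions of [7]. Unfolding the iteration into a tree of depth at most $t$ and applying Lemma 3 gives
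$$|m^{(t)}_{i\to j}-m_{i\to j}|\le(1-\tanh B)^t .$$
This is [7, Theorem 2.6], with an explicit rate that depends on neither $\beta$ nor the degrees.

**Local marginals.** Let $1\le r\le t$, suppose that $\mathcal B_i(t)$ is a tree, and put $U=\mathcal B_i(r)$. Let $\mu_U$ be the marginal on $U$ of the Ising measure on $G$. Let $\nu_U$ be the tree model on $U$ with $c_v=b$ at depths less than $r$, and $c_v=m_{v\to p(v)}$ at depth $r$, where $p(v)$ is the parent of $v$. Then
$$\|\mu_U-\nu_U\|_{\mathrm{TV}}\le2^{|U|}\,|U|\,q^{t-r}.\tag{14}$$

To prove this, consider the free and plus models on $\mathcal B_i(t)$. By (9) and Lemma 3, their marginals on $U$ have the same form as $\nu_U$, with each $c_v$ at depth $r$ changed by at most $q^{t-r}$. As a function of a single $c_v$, a moment $\langle x_S\rangle$ has the form $(\alpha+\gamma c_v)/(1+\delta c_v)$, with $\alpha,\gamma,\delta\in[0,1]$ by (G). It is therefore $1$-Lipschitz on $[0,1]$.

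Comparing as in (12), the means of $x_S$ under $\mu_U$ and $\nu_U$ differ by at most $|U|q^{t-r}$ for every $S\subseteq U$. The expansion $\mathbf 1\{x=\sigma\}=2^{-|U|}\sum_{S\subseteq U}\sigma_Sx_S$ on $\{\pm1\}^U$ now gives (14). If the degrees are at most $\Delta$, then $|U|\le(\Delta+1)^r$, so (14) implies [7, Theorem 2.7].

## Appendix: proof of (G)

This is Ginibre's argument [10]. Let $w(x)$ be the weight. A polynomial in the spins with nonnegative coefficients has a nonnegative sum over $\{\pm1\}^V$. Applying this to $x_Uw(x)$ gives $\langle x_U\rangle\ge0$.

For fixed $z\in\{\pm1\}^V$, let $zx$ be the coordinatewise product. Each factor $1+cx_R$ of $w$ contributes either $(1+cx_R)^2$ or $1-c^2$ to $w(x)w(zx)$, so this product also has nonnegative coefficients. Substituting $x'=zx$,
$$\sum_{x,x'}x_U(x_S-x'_S)\,w(x)w(x')=\sum_z(1-z_S)\sum_xx_Ux_S\,w(x)w(zx)\ge0.$$
Thus $\langle x_Ux_S\rangle\ge\langle x_U\rangle\langle x_S\rangle$. After inserting the factor $1+cx_S$, the mean of $x_U$ becomes
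$$\frac{\langle x_U\rangle+c\langle x_Ux_S\rangle}{1+c\langle x_S\rangle}\ge\langle x_U\rangle.\qquad\square$$
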